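# Estimation of gradients with limited entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how precisely a field gradient, or any other spatial profile, can be estimated with $N$ qubits when entanglement is confined to clusters and a fluctuating background is present. For arbitrary positions, clusters and quasi-static Gaussian backgrounds, one convex minimization fixes the largest quantum Fisher information of any adaptive protocol to within a factor $\pi^2$. If only the offset field is unknown, we find the exact optimum for separable states, which Altenburg *et al.* left open, and for every even entanglement depth on mirror-symmetric chains. For richer backgrounds, entangled probes are known to outperform product probes exponentially in $N$. We show that this exponential gap disappears once each sensor has a local quantum memory: entanglement of depth $k$ never gains more than a factor $\pi^2k$. The constant is sharp. In the standard example of the gap, where product probes reach $N^22^{1-N}$, the optimum over all unentangled protocols is $(1+o(1))N/\pi^2$. Any fixed fraction of it is reached with $\frac12\log_2N+O(1)$ memory qubits per sensor.

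## I. Introduction

Entanglement improves the precision of phase measurements [1]. Without noise the gain is well understood: entangling groups of $k$ particles raises the quantum Fisher information (QFI) by at most a factor $k$ [2]. A gradient, however, is usually measured on top of background fields that change from run to run. Entanglement then has a second use, since it can make the probe blind to the background.

Altenburg, Oszmaniec, Wölk and Gühne [3] found the optimal entangled states for gradient estimation when the offset field is either exactly known or completely unknown. They left open the best separable state for an unknown offset, and did not optimize over probes at intermediate noise. Apellaniz *et al.* [4] derived related bounds for atomic ensembles. Optimal protocols and their entanglement requirements are also known when the other field parameters stay fixed between runs [5, 6].

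Sekatski, Wölk and Dür [7] extended the entangled optimum to arbitrary fluctuating backgrounds, and their scheme has been realized with trapped ions [8]. They also gave an example in which product states are worse by a factor $2^{N-1}$. Further exponential separations were obtained in Refs. [9, 10]. These comparisons do not optimize over the local operations available to unentangled sensors during the interrogation.

In this paper we carry out that optimization, for any pattern of entangled clusters and any noise strength. We obtain upper and lower bounds that differ by at most $\pi^2$ and show that each is attained, exactly or asymptotically, by some backgrounds.

Our protocol is built from known parts. A qubit flipped under the control of a memory can imitate a multilevel sensor, as shown by Sekatski, Skotiniotis and Dür [11] and used for entangled networks in Ref. [12]. We combine this with sine states [13] and the weighting of sensors in Ref. [5]. The factor $\pi^2$ is familiar from single-shot phase estimation [14], where it can be avoided by repeating the experiment. Here we prove that it limits the QFI itself.

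Sections II and III introduce the tools and the model. Section IV gives the general bounds, Section V treats an unknown offset, and Section VI treats several unknown background fields. The longer proofs are in the appendices.

## II. Quantum metrology

If a state $\varrho$ depends on a parameter $G$, an unbiased estimator based on $\nu$ runs obeys $\Delta^2\tilde G\ge 1/(\nu F_Q)$. The QFI can be written as [15]

$$F_Q(\varrho)=\sup_{X=X^\dagger}\left[2\,\mathrm{tr}(X\,\partial_G\varrho)-\mathrm{tr}(X^2\varrho)\right].\tag{1}$$

We also use Eq. (1) for unnormalized positive operators. If $\mathrm{tr}\,\varrho=1$ and $w(G)\geq 0$, then

$$F_Q(w\varrho)=(\partial_Gw)^2/w+wF_Q(\varrho).\tag{2}$$

We need three standard facts.

**(Q1)** $F_Q$ is lower semicontinuous in $(\varrho,\partial_G\varrho)$ and does not increase under channels. It is subadditive under sums and integrals. It is additive on direct sums and on tensor products of normalized states.

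**(Q2)** If $\Psi$ purifies $\varrho$ and $E$ is self-adjoint on the purifying system, then $F_Q\le\|(2i\partial_G-E)\Psi\|^2$ [16].

**(Q3)** For an observable $X$, error propagation gives $F_Q\ge(\partial_G\langle X\rangle)^2/\langle X^2\rangle$.

We also use Bernstein's inequality [17]. If $\Psi(B)$ is a finite sum of terms $e^{i\omega B}\psi_\omega$ with $|\omega|\le\Omega$, then $\sup_B\|\partial_B\Psi\|\le\Omega\sup_B\|\Psi\|$. The vector case follows from the scalar one by taking inner products.

## III. Set-up for gradient estimation

Qubits at positions $x_1\le\dots\le x_N$ evolve for a time $T$ under

$$H=\frac{\hbar\gamma}{2}\sum_{i=1}^NB_i\sigma_z^{(i)},\qquad B=Gs+\kappa .\tag{3}$$

For a gradient, $s_i=x_i-x_0$, but any $s\in\mathbb R^N$ is allowed. We set $\gamma=T=1$. Units are restored by multiplying each QFI by $(\gamma T)^2$.

**Background:** The vector $\kappa$ is Gaussian with mean zero and covariance $C$. It is constant within a run and drawn anew for each run. Without intermediate control only the time average of the field matters. The collective phase noise of Ref. [3] is therefore the case $C=\sigma^2\mathbf 1\mathbf 1^{\mathsf T}$, where $\mathbf 1=(1,\dots,1)$ and $\sigma^2$ is the variance of the accumulated phase.

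**Protocols:** Let $\mathcal P$ be a partition of the qubits into clusters. Each cluster has a noiseless finite-dimensional memory that does not couple to the field. The initial state is separable across clusters. During the run, the clusters perform finitely many instantaneous local operations and finite-outcome measurements, chosen adaptively with classical communication. The final measurement is arbitrary.

Recording the label $b$ of all Kraus operators can only increase the QFI. We may thus assume that the output for a given field is

$$\rho(B)=\bigoplus_b\bigotimes_{A\in\mathcal P}|\psi_{b,A}(B_A)\rangle\langle\psi_{b,A}(B_A)|,\qquad \mathrm{tr}\,\rho(B)=1 .\tag{4}$$

Each $\psi_{b,A}$ is a finite sum of exponentials, with frequencies in $[-\frac12,\frac12]$ in each $B_i$. Let $\Psi(B)$ be the purification obtained by copying $b$, and put $D_i=2i\,\partial/\partial B_i$. Bernstein's inequality gives

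$$\|D_i^n\Psi(B)\|\le1\quad\text{for all }n\text{ and }B.\tag{5}$$

We write $F_{\mathcal P}(C)$ for the supremum, over protocols, of the QFI of $\mathbb E_\kappa\,\rho(Gs+\kappa)$. Local $z$ rotations can add or cancel any known field, so we may evaluate it at $G=0$. If every cluster is a single qubit with its memory, we write $F_{\rm sep}$.

**Unknown backgrounds:** Let $K\subset\mathbb R^N$ be a subspace of background profiles, with orthogonal projector $\Pi$. By (Q1) and the preceding remark, $F_{\mathcal P}(\sigma^2\Pi)$ does not increase with $\sigma$. We define

$$F_{\mathcal P}(K)=\lim_{\sigma\to\infty}F_{\mathcal P}(\sigma^2\Pi).\tag{6}$$

This is the QFI that can be reached at every noise strength, with a protocol that may depend on that strength.

## IV. Gradient estimation with partial *a priori* knowledge about the background

### A. Bounds on precision

Define

$$\|u\|_{\mathcal P}^2=\sum_{A\in\mathcal P}\Big(\sum_{i\in A}|u_i|\Big)^2,\qquad U_{\mathcal P}(\lambda)=\min_{y\in\mathbb R^N}\left[\frac{\|s-Cy\|_{\mathcal P}^2}{\lambda}+y^{\mathsf T}Cy\right].\tag{7}$$

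**Theorem 1.** *For all $s$, $C$ and $\mathcal P$,*

$$\frac{U_{\mathcal P}(1)}{\pi^2}\le U_{\mathcal P}(\pi^2)\le F_{\mathcal P}(C)\le U_{\mathcal P}(1).\tag{8}$$

*The lower bound is achieved without adaptivity and with separate measurements on the clusters. In particular, with $R_{\mathcal P}=\min_{\kappa\in K}\|s-\kappa\|_{\mathcal P}$,*

$$R_{\mathcal P}^2/\pi^2\le F_{\mathcal P}(K)\le R_{\mathcal P}^2 .\tag{9}$$

The first inequality in Eq. (8) is immediate from Eq. (7), and Eq. (9) is the limit $\sigma\to\infty$. The upper bound is proved in Appendix A, and the lower bound in Part B and Appendix B.

**Separable protocols:** For single-qubit clusters, $U_{\rm sep}(\lambda)=s^{\mathsf T}(\lambda+C)^{-1}s$, and $R_{\rm sep}$ is the Euclidean distance from $s$ to $K$.

**Entangled protocols:** If no cluster has more than $k$ qubits, then $\|u\|_{\mathcal P}^2\le k|u|^2$. Hence $U_{\mathcal P}(1)\le\pi^2k\,U_{\rm sep}(\pi^2)$, and

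$$F_{\mathcal P}(C)\le\pi^2k\,F_{\rm sep}(C).\tag{10}$$

No background of this kind can increase the noiseless bound $k$ on the gain from entanglement by more than a factor $\pi^2$.

### B. States and measurements

Fix weights $v\in\mathbb R^N$ and let $a_A=\max_{i\in A}|v_i|$. Clusters with $a_A=0$ are not used. We first describe the protocol with a continuous memory, which we call a timer.

1. Each cluster prepares its timer in the state $\chi(t)=\cos(\pi t/2)$, supported on $|t|\le1$, and its qubits in $|0\rangle$.
2. Conditioned on $t$, qubit $i\in A$ is flipped at time $(1+tv_i/a_A)/2$.
3. Each cluster measures $Y_A=2i\,\partial_t$ on its timer.

All qubits end in $|1\rangle$, and the timer ends in

$$\chi(t)\,e^{-it\varphi_A/2},\qquad\varphi_A=\sum_{i\in A}v_iB_i/a_A .$$

The outcome $Y_A$ has mean $\varphi_A$ and variance $4\int\chi'^2dt=\pi^2$, however large the field is. No phase is wrapped, so the background can be subtracted classically. The combination $X=\sum_Aa_AY_A$ has mean $G\,v\cdot s$, and (Q3) gives

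$$F_Q\ge\frac{(v\cdot s)^2}{\pi^2\sum_Aa_A^2+v^{\mathsf T}Cv}.\tag{11}$$

Appendix B shows that a suitable $v$ makes this equal to $U_{\mathcal P}(\pi^2)$, and that finite timers approach it.

## V. Gradient estimation without *a priori* knowledge about the offset

Let $K=\mathrm{span}(\mathbf 1)$ and $s_i=x_i-x_0$, and let $\bar x$ be the mean position. A state is decoherence-free if it commutes with $J_z=\frac12\sum_i\sigma_z^{(i)}$. It is $k$-producible if it is a mixture of products of states on at most $k$ qubits. By (Q1), mixing different partitions gives no advantage.

**Theorem 2.** *(a) For arbitrary positions,*

$$F_{\rm sep}(K)=\sum_{i=1}^N(x_i-\bar x)^2 .\tag{12}$$

*(b) Let $N$ and $k$ be even and $x_i+x_{N+1-i}=2\bar x$ for all $i$. Sort the distances $|x_i-\bar x|$ as $y_1\ge\dots\ge y_N$, and put $y_i=0$ for $i>N$. The maximum of $F_{\mathcal P}(K)$ over partitions with clusters of size at most $k$ is*

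$$F_k=\sum_{m\ge0}\left(y_{mk+1}+\dots+y_{mk+k}\right)^2 .\tag{13}$$

*These values are also the maximal QFI of separable and of $k$-producible decoherence-free states, respectively, used without memory or control.*

*Proof.* (a) The right-hand side is $R_{\rm sep}^2$, so Eq. (9) gives the upper bound. Now dephase $|+\rangle^{\otimes N}$ in the eigenspaces of $J_z$. The result is separable and decoherence-free. In each eigenspace all spins have the same mean, so $O=\sum_i(x_i-\bar x)\sigma_z^{(i)}$ has mean zero there. The QFI is therefore $\langle O^2\rangle=\sum_i(x_i-\bar x)^2$.

(b) By Eq. (9), $F_{\mathcal P}(K)\le\sum_Aw_A^2$ with $w_A=\sum_{i\in A}|x_i-\bar x|$. The $m$ largest $w_A$ add up to at most $y_1+\dots+y_{mk}$. The block sums in Eq. (13) thus majorize the $w_A$, which gives the upper bound.

Since $k$ is even, each block can be chosen to consist of mirror pairs. Prepare it in $(|0\dots0\,1\dots1\rangle+|1\dots1\,0\dots0\rangle)/\sqrt2$, with its left and right halves opposite. The product of these states is an eigenstate of $J_z$ and attains Eq. (13). ∎

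**Separable states:** The value (12) was computed for the polarized product state in Refs. [3, 4]. The matching upper bound answers the question left open in Ref. [3]. It also shows that memories and feedback do not help in this case.

**Equidistant spacing:** For a chain of length $L$ and spacing $a=L/(N-1)$, let $k$ be an even divisor of $N$. The block sums are $ak^2(2m-1)/4$ for $m=1,\dots,N/k$, so

$$F_k=\frac{L^2\,kN(4N^2-k^2)}{48(N-1)^2}.\tag{14}$$

The optimum of Ref. [3] is the endpoint $k=N$. A Fisher information above $F_k$ certifies an entanglement depth larger than $k$.

**Comparison with partial knowledge:** For collective phase noise of variance $\sigma^2$, we have $U_{\mathcal P}(1)=\min_c[\|s-c\mathbf 1\|^2_{\mathcal P}+c^2/\sigma^2]$. Consequently,

$$0\le F_{\rm sep}(C)-\sum_i(x_i-\bar x)^2\le\frac{N(\bar x-x_0)^2}{1+N\sigma^2}.\tag{15}$$

For unrestricted entanglement, take $c=x_{\rm med}-x_0$, where $x_{\rm med}$ is a median position. No protocol then exceeds the decoherence-free optimum $(\sum_i|x_i-x_{\rm med}|)^2$ of Ref. [3] by more than $(x_{\rm med}-x_0)^2/\sigma^2$. For fixed noise and a fixed interval of positions, the value of knowing something about the offset stays bounded as $N$ grows.

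## VI. Generalization to several unknown background fields

We now show that each end of Eq. (9) is reached by separable protocols.

### A. Few background fields

**Theorem 3.** *For each $\delta>0$ there is $h_0>0$, independent of $N$, $s$ and $K$, such that $\max_i\Pi_{ii}\le h_0$ implies $F_{\rm sep}(K)\ge(1-\delta)R_{\rm sep}^2$.*

The proof, which uses a joint final measurement, is in Appendix C. As an example, sample a fixed set of linearly independent continuous profiles on an equidistant chain of fixed length. Their Gram matrix divided by $N$ converges to a positive definite matrix, so $\Pi_{ii}=O(1/N)$. The separable optimum is then $(1-o(1))R_{\rm sep}^2$.

### B. Many background fields

In the example of Ref. [7], $s_i=(-1)^i$ and every profile orthogonal to $s$ is noise. Relabelling the levels of every second qubit gives

$$s=\mathbf 1,\qquad K=\mathbf 1^\perp ,\tag{16}$$

which is also the sum-estimation task of Ref. [10]. A GHZ state has QFI $N^2$, whereas product states of bare qubits reach at most $N^22^{1-N}$.

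**Theorem 4.** *For the task (16),*

$$\frac N{\pi^2}\le F_{\rm sep}(K)\le(1+o(1))\frac N{\pi^2}\qquad(N\to\infty).\tag{17}$$

The lower bound is Eq. (9). The upper bound is proved in Appendix D and covers all adaptive protocols and joint final measurements. The gain from entanglement in this example is thus $(1-o(1))\pi^2N$. In particular, $\pi^2$ cannot be replaced by a smaller constant in Eqs. (8)–(10).

### C. Comparison with other strategies

Equation (10) does not contradict Refs. [7, 9, 10], whose product strategies do not use a memory during the interrogation. The next result shows how much memory is needed.

Consider product protocols with $d$-level timers, in which sensor $j$ ends in $\sum_t\chi_j(t)e^{-itB_j/2}|t\rangle$. The amplitudes and the $d$ values $t\in[-1,1]$ are arbitrary for each sensor. Let $F^{(d)}$ be their best QFI for the task (16), with $\sigma\to\infty$ taken for each fixed protocol as in Ref. [7].

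**Theorem 5.** *With $c_d=\cos[\pi/(d+1)]$ and $d\geq2$,*

$$\frac{N^2}{(d-1)^2\,(c_d^{-2N}-1)}\le F^{(d)}\le d(d-1)N^2c_d^N .\tag{18}$$

*The lower bound is achieved with local measurements.*

The proof is in Appendix E. At $d=2$ the upper bound is the known value $N^22^{1-N}$. For $d\le N^{1/2-\epsilon}$ it still decays faster than any power of $N$.

For $d\sim m\sqrt N$, the lower bound is asymptotic to $N/[m^2(e^{\pi^2/m^2}-1)]$, which approaches $N/\pi^2$ as $m$ grows. The transition therefore occurs at about $\frac12\log_2N$ timer qubits per sensor. For $N=100$, five timer qubits raise the QFI from below $2\times10^{-26}$ to above $7$.

## VII. Conclusions

We have determined the precision of gradient estimation to within a sharp factor $\pi^2$ for arbitrary positions, entangled clusters and quasi-static Gaussian backgrounds. Table I lists the cases in which the optimum is known exactly or asymptotically.

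| Unknown background | Entanglement | Optimal QFI$/(\gamma T)^2$ |
|---|---|---|
| Offset | none | $\sum_i(x_i-\bar x)^2$ |
| Offset, mirror-symmetric chain | even depth $k$ | Eq. (13) |
| $\max_i\Pi_{ii}\to0$ | none | $(1-o(1))R_{\rm sep}^2$ |
| Task (16) | none | $(1+o(1))N/\pi^2$ |

*Table I. Optimal QFI over adaptive protocols with local memories.*

The protocols assume noiseless memories and fast gates, and for a general subspace $K$ the memory may have to grow with the noise strength. We make no claim about controlled protocols under white noise. The exact constant for backgrounds between those of Theorems 3 and 4 remains open, as does the extension of Eq. (13) to odd $k$ and asymmetric chains.

## Appendix A: Upper bound in Theorem 1

**Lemma 1.** *Let $\varrho(\theta)=\bigoplus_b\bigotimes_g\varrho_{b,g}(\theta_g)$, with $w_{b,g}=\mathrm{tr}\,\varrho_{b,g}$ and $f_{b,g}=F_Q(\varrho_{b,g})$. The QFI for a common shift of all $\theta_g$ is*

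$$\sum_gF_g+\sum_{g\ne g'}\partial_g\partial_{g'}\,\mathrm{tr}\,\varrho,\qquad F_g=\sum_bf_{b,g}\prod_{g'\ne g}w_{b,g'} ,\tag{A1}$$

*where $F_g$ is the QFI for a shift of $\theta_g$ alone.*

*Proof.* Fix $b$ and let $\ell_g=\partial_g\ln w_{b,g}$. By Eq. (2) and additivity, this block contributes

$$\Big(\prod_gw_{b,g}\Big)\Big[\Big(\sum_g\ell_g\Big)^2+\sum_g\Big(\frac{f_{b,g}}{w_{b,g}}-\ell_g^2\Big)\Big].$$

Expanding the square and summing over $b$ gives Eq. (A1). If some $w_{b,g}=0$, positivity forces $\varrho_{b,g}$ and its derivative to vanish, and the block contributes zero to both sides. ∎

Apply the lemma to Eq. (4), shifting the field on cluster $A$ by $\theta_Au_A$. The trace is constant, so the cross terms vanish. By (Q2) and Eq. (5),

$$F_A\le\Big\|\sum_{i\in A}u_iD_i\Psi\Big\|^2\le\Big(\sum_{i\in A}|u_i|\Big)^2 .$$

Hence $\rho(\kappa'+Gu)$ has QFI at most $\|u\|_{\mathcal P}^2$ for every fixed $\kappa'$.

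We now move part of the signal into the noise, as in the phase-diffusion bound of Escher *et al.* [16]. For any $y$, write $B=Gu+\kappa'$ with $u=s-Cy$. Then $\kappa'$ is Gaussian with mean $GCy$ and covariance $C$, and its classical Fisher information is $y^{\mathsf T}Cy$. By (Q1) and Eq. (2), $F_Q\le\|s-Cy\|_{\mathcal P}^2+y^{\mathsf T}Cy$. Minimizing over $y$ gives the bound. ∎

## Appendix B: Lower bound in Theorem 1

**Choice of weights:** Put $\lambda=\pi^2$, let $y$ minimize Eq. (7), and let $u=s-Cy$. By optimality, $\|\cdot\|_{\mathcal P}^2/(2\lambda)$ has a subgradient $v$ at $u$ with $Cv=Cy$.

The norm dual to $\|\cdot\|_{\mathcal P}$ is given by $\|v\|_*^2=\sum_Aa_A^2$. Any such subgradient satisfies $v\cdot u=\|u\|_{\mathcal P}^2/\lambda=\lambda\|v\|_*^2$. Also, $v^{\mathsf T}Cv=v^{\mathsf T}Cy=y^{\mathsf T}Cy$. Therefore

$$v\cdot s=\lambda\|v\|_*^2+v^{\mathsf T}Cv=U_{\mathcal P}(\lambda),$$

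and the right-hand side of Eq. (11) equals $U_{\mathcal P}(\pi^2)$.

**Finite timers:** In the flip times, round $t$ to the nearest of $d$ equally spaced values in $[-1,1]$. The timer then stays in the span of the $d$ corresponding pieces of $\chi$, and only finitely many controlled flips are used. This is a protocol in the sense of Section III.

For each $\kappa$, the output vector and its $G$-derivative converge in norm as $d\to\infty$. Both are uniformly bounded. The averaged state and its derivative therefore converge in trace norm. Lower semicontinuity transfers the bound to the supremum over finite protocols. The same argument applies to the outcome distribution of the measurements $Y_A$, and to any other timer state. ∎

## Appendix C: Proof of Theorem 3

We construct an observable from a vector field orthogonal to $K$. This is modelled on the variational treatment of Fisher information in Ref. [18], combined with a Stein kernel.

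Let $u=(1-\Pi)s$, so that $|u|=R_{\rm sep}$, and let $h=\max_i\Pi_{ii}$. We may assume $u\neq0$. Give each qubit a timer in the state $\sqrt{f(t)}$, with flip time $(1+t)/2$ and

$$f(t)\propto(1-t^2)^4e^{\alpha t^2},\qquad |t|\le1 .$$

Expectations below refer to independent $t_i$ with density $f$. Put

$$m=\mathbb E\,t^2,\qquad \ell=f'/f,\qquad \tau(t)=\frac1{f(t)}\int_t^1xf(x)\,dx .$$

The function $\ell$ is odd and square integrable with respect to $f$. The function $\tau$ is even and smooth on $[-1,1]$, with $\mathbb E\tau=m$ and $\tau'+\tau\ell=-t$. Extend $\tau$ smoothly to $\mathbb R$ with compact support, and define

$$w_i(t)=\sum_j(1-\Pi)_{ij}u_j\tau(t_j),\qquad X=i(2w\cdot\nabla+\mathrm{div}\,w).$$

The field $w$ is smooth and bounded, so $X$ is the self-adjoint generator of its flow. On the output state, $X$ acts as multiplication by $w\cdot B-iZ$, where $Z=-\sum_i[\partial_iw_i+w_i\ell(t_i)]$.

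Since $w\perp K$, we have $w\cdot B=G\,w\cdot u$ for every background. It follows that $\partial_G\langle X\rangle=m|u|^2$, and that $\langle X^2\rangle=\mathbb EZ^2$ at $G=0$. Using $\Pi u=0$, we find

$$Z=u\cdot t-\sum_i\Pi_{ii}u_i\,[t_i+m\ell(t_i)]+\sum_{i\ne j}\Pi_{ij}u_j\,[\tau(t_j)-m]\,\ell(t_i).$$

Within each of the three sums the terms are orthogonal, by independence and parity. Because $\sum_i\Pi_{ij}^2=\Pi_{jj}\le h\le1$, we get $\sqrt{\mathbb EZ^2}\le(\sqrt m+c_\alpha\sqrt h)|u|$, where $c_\alpha$ depends only on $\alpha$. By (Q3) and Appendix B,

$$F_{\rm sep}(K)\ge\frac{m^2|u|^2}{(\sqrt m+c_\alpha\sqrt h)^2}.$$

As $\alpha\to\infty$, $m\to1$. Choosing first $\alpha$ large and then $h_0$ small proves the theorem. ∎

## Appendix D: Upper bound in Theorem 4

We divide the sensors into groups of fixed size. Lemma 2 limits the information in one group, averaged over its mean field. Lemma 3 shows that messages from the other sensors cannot appreciably bias this average.

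### 1. Two lemmas

The first lemma uses the tangent score known from minimax estimation on an interval [19].

**Lemma 2.** *For every $\delta>0$ and all sufficiently large $r$ there is $\Lambda=\Lambda(\delta,r)$ with the following property. For any independent square-integrable real variables $t_1,\dots,t_r$, there is a Lipschitz function $c$ with $c(t+z\mathbf 1)=c(t)$ for all $z$, such that*

$$\Big[\mathbb E\Big(\sum_jt_j-c(t)\Big)^2\Big]^{1/2}\le(1+\delta)\frac{\sqrt r}{\pi}+\Lambda\Big[\sum_j\mathbb E(|t_j|-1)_+^2\Big]^{1/2}.\tag{D1}$$

*Proof.* Suppose first that $|t_j|\le1$. Choose $a<\pi/2$ with $1/(2a)<(1+\delta)/\pi$. Let $\phi(t)=\tan(at)$ on $[-1,1]$, extended to a $C^2$ function with bounded first and second derivatives. Put

$$\xi=\frac1r\sum_j(t_j-\mathbb Et_j),\qquad m=\frac1r\sum_j\mathbb E\phi(t_j)^2,\qquad\alpha=\frac1r\sum_j\mathbb E\phi'(t_j)=a(1+m).$$

The function

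$$c(t)=\sum_j\mathbb Et_j-\frac1\alpha\sum_j\left[\phi(t_j-\xi)-\mathbb E\phi(t_j)\right]$$

is invariant under common shifts, because each $t_j-\xi$ is. Taylor's theorem gives

$$\sum_jt_j-c(t)=\frac1\alpha\sum_j[\phi(t_j)-\mathbb E\phi(t_j)]-\frac\xi\alpha\sum_j[\phi'(t_j)-\mathbb E\phi'(t_j)]+O_a(r\xi^2).$$

The first term has $L^2$ norm at most $\sqrt{rm}/[a(1+m)]\le\sqrt r/(2a)$. A sum of $r$ bounded independent centred variables has $L^4$ norm $O(\sqrt r)$. The other two terms therefore have $L^2$ norm $O_a(1)$, uniformly in the distributions. This proves Eq. (D1) for large $r$.

In general, construct $c$ for the variables clipped to $[-1,1]$. Since $\alpha\ge a$, the function $\sum_jt_j-c(t)$ has a Lipschitz constant bounded by some $\Lambda$ depending only on $a$ and $r$. Undoing the clipping adds at most the last term of Eq. (D1). ∎

**Lemma 3.** *Let $h(B)=\sum_bf_bW_b(B)$ with $f_b\ge0$ and $W_b=\prod_{j=1}^n\|\psi_{b,j}(B_j)\|^2$, where the $\psi_{b,j}$ are finite exponential sums with frequencies in $[-\frac12,\frac12]$. If $h\le\mu$ on $\mathbb R^n$, then*

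$$|h(B+z\mathbf 1)-h(B)|\le2\mu\sqrt n\,|z| .$$

*Proof.* Apply Bernstein's inequality to $h$ and to the vector $\bigoplus_b\sqrt{f_b}\bigotimes_j\psi_{b,j}$, whose squared norm is $h$. With the Cauchy–Schwarz inequality this gives

$$|\partial_j^2h|\le\mu,\qquad\sum_bf_b\frac{(\partial_jW_b)^2}{W_b}\le\mu .$$

Here we omit terms that vanish identically and work on the dense set where all other $W_b$ are positive.

The product form implies $W_b\,\partial_i\partial_jW_b=\partial_iW_b\,\partial_jW_b$ for $i\ne j$. Denoting derivatives along $\mathbf 1$ by primes,

$$W_b''=\frac{(W_b')^2}{W_b}+\sum_j\left[\partial_j^2W_b-\frac{(\partial_jW_b)^2}{W_b}\right].$$

Thus $h''\ge-2n\mu$, and by continuity this holds everywhere. Since $h\geq0$, we obtain $\mu\ge h(B+z\mathbf 1)\ge zh'(B)-n\mu z^2$ for all $z$. Maximizing over $z$ gives $|h'|\le2\mu\sqrt n$. ∎

### 2. Reduction to one group

Fix $\delta>0$ and a large $r$ as in Lemma 2. For $N\ge r^2$, split the sensors into groups $g$ of sizes $r_g\in\{r,r+1\}$. Let $q$ denote the density of independent centred Gaussians of variance $\sigma^2$, in any number of variables. Bars denote arithmetic means.

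If $\eta\in\mathbb R^N$ has density $q$, then $\kappa=\eta-\bar\eta\mathbf 1$ has covariance $\sigma^2\Pi$. For any separable protocol, define

$$\varrho(\beta,\theta)=\int d\eta\;q(\eta)\prod_g\delta(\theta_g-\bar\eta_g)\,\rho(\beta\mathbf 1+\eta)=\bigoplus_b\bigotimes_g\varrho_{b,g}(\beta,\theta_g).$$

Write $\bar\theta=\sum_gr_g\theta_g/N$. The averaged output is

$$\int d\theta\,\varrho(G-\bar\theta,\theta)=\int d\theta\,\varrho(-\bar\theta,\theta+G\mathbf 1).$$

Apply (Q1) and Lemma 1 to the last expression. The trace of $\varrho(\beta,\theta)$ is a Gaussian density in $\theta$ that does not depend on $\beta$. The cross terms in Eq. (A1) therefore integrate to zero, and

$$F_Q\le\sum_gI_g,\qquad I_g=\int d\theta\,F_g(-\bar\theta,\theta).\tag{D2}$$

Fix a group $g$ and let $n=N-r_g$. From now on $\theta$ stands for $\theta_g$, while $\eta,B\in\mathbb R^n$ refer to the sensors outside $g$. Writing out the traces in $F_g$ gives

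$$I_g=\int d\theta\int d\eta\;q(\eta)\,h_{\beta,\theta}(\beta\mathbf 1+\eta),\qquad\beta=-\frac{r_g\theta+\sum_j\eta_j}{N},\tag{D3}$$

where

$$h_{\beta,\theta}(B)=\sum_bf_{b,g}(\beta,\theta)\prod_{j\notin g}\|\psi_{b,j}(B_j)\|^2 .$$

### 3. Two bounds for one group

Fix $\beta$ and $B$, and consider the vector-valued Schwartz function

$$\Phi(\zeta)=\sqrt{q(\zeta)}\,\Psi(\beta\mathbf 1+\zeta,B),\qquad\zeta\in\mathbb R^{r_g}.$$

Restrict $\Phi$ to the slice $\bar\zeta=\theta$, with measure $\delta(\theta-\bar\zeta)d\zeta$, and identify different slices by translation along $\mathbf 1$. This restriction purifies a family in $\theta$ whose QFI is $h_{\beta,\theta}(B)$. The purifying system consists of the position within the slice and the copy of $b$. In these coordinates $2i\partial_\theta=\sum_{j\in g}D_j$, where now $D_j=2i\,\partial/\partial\zeta_j$.

**Pointwise bound:** Using (Q2) with $E=0$ and Eq. (5),

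$$h_{\beta,\theta}(B)\le\mu(\theta):=r_g^2\left(1+|\theta|/\sigma^2\right)^2p(\theta),\tag{D4}$$

where $p$ is the centred Gaussian density of variance $\sigma^2/r_g$.

**Integrated bound:** Take the unitary Fourier transform under which $D_j$ becomes multiplication by $t_j$. The squared norms $\|\hat\Phi_b(t)\|^2$ of the branches form a probability distribution for $(b,t)$. Each branch is a tensor product, so the $t_j$ are independent given $b$.

Let $c_b$ be the function that Lemma 2 provides for branch $b$. It depends only on differences of the $t_j$. Hence $c_b(D)$ acts within each slice, and $E=\bigoplus_bc_b(D)$ is an admissible choice in (Q2). Integrating over $\theta$ and using Plancherel's theorem,

$$\int d\theta\,h_{\beta,\theta}(B)\le\mathbb E\Big(\sum_{j\in g}t_j-c_b(t)\Big)^2 .$$

By Minkowski's inequality, Eq. (D1) remains valid when the expectations include $b$. It remains to control its last term.

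For every integer $l\ge1$ we have $(|t|-1)_+\le|t|^l/l$. Leibniz's rule and Eq. (5) give

$$\big(\mathbb E\,t_j^{2l}\big)^{1/2}=\|D_j^l\Phi\|_{L^2}\le\sum_{m=0}^l\binom lm\|D_j^m\sqrt q\|_{L^2}=1+O_l(1/\sigma).$$

Choose first $l$ and then $\sigma$ sufficiently large, depending only on $\delta$ and $r$. For every protocol and all $\beta$ and $B$, we then have

$$\int d\theta\,h_{\beta,\theta}(B)\le(1+2\delta)^2\,\frac{r_g}{\pi^2}.\tag{D5}$$

### 4. Completion of the proof

We cannot insert Eq. (D5) directly into Eq. (D3), because $\beta$ depends on $\theta$ there. Substitute $\eta\to\eta-z\mathbf 1$ with $z=r_g\theta/n$. Then $\beta=-\sum_j\eta_j/N$ is independent of $\theta$, and

$$I_g=\int d\eta\int d\theta\;q(\eta-z\mathbf 1)\,h_{\beta,\theta}(\beta\mathbf 1+\eta-z\mathbf 1).$$

With $z$ replaced by zero, this integral is bounded by Eq. (D5). To estimate the error of that replacement, use Eq. (D4), Lemma 3, and the Gaussian bound $\int|q(\eta-z\mathbf 1)-q(\eta)|\,d\eta\le|z|\sqrt n/\sigma$. The error is at most

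$$\Big(2+\frac1\sigma\Big)\frac{r_g}{\sqrt n}\int d\theta\,|\theta|\,\mu(\theta)=O_{r,\sigma}(N^{-1/2}).$$

Summing over the groups in Eq. (D2) and taking the supremum over protocols,

$$F_{\rm sep}(K)\le F_{\rm sep}(\sigma^2\Pi)\le(1+2\delta)^2\frac N{\pi^2}+O_{r,\sigma}(\sqrt N).$$

The parameters $r$ and $\sigma$ do not depend on $N$, and $\delta$ is arbitrary. ∎

## Appendix E: Proof of Theorem 5

**Upper bound:** As $\sigma\to\infty$, the coherence between timer configurations $t$ and $t'$ survives only if $t'-t=z\mathbf 1$ for some $z$. This divides the configurations into classes. Let $p_j=|\chi_j|^2$ and $p(t)=\prod_jp_j(t_j)$. The QFI is the average over classes of the variance of $\sum_jt_j$.

In a class of total probability $P$, a pair $t$, $t'=t+z\mathbf 1$ with $0<z\le2$ contributes

$$\frac{(Nz)^2p(t)p(t')}{P}\le2N^2\sqrt{p(t)p(t')},$$

since $P\ge p(t)+p(t')$. Summing over pairs gives

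$$F_Q\le2N^2\sum_{z>0}\prod_j\sum_t\sqrt{p_j(t)\,p_j(t+z)} .$$

At most $d(d-1)/2$ values of $z$ contribute. For each of them, joining $t$ to $t+z$ splits the levels of a timer into paths with at most $d$ vertices. The adjacency matrix of such a path has norm at most $2c_d$. Each factor in the product is therefore at most $c_d$.

**Lower bound:** Take equally spaced levels from $-1$ to $1$, with amplitudes proportional to $\sin[\pi n/(d+1)]$ for $n=1,\dots,d$. Embed each timer in $\ell^2(\mathbb Z)$, and let $S$ be the tensor product of the $N$ unit shifts. Measuring the phase of each shift separately measures $S$.

The unitary $S$ commutes with all background rotations, and $\langle S\rangle=c_d^Ne^{iNG/(d-1)}$. For $X=(S-S^\dagger)/2i$ at $G=0$,

$$|\partial_G\langle X\rangle|=\frac{Nc_d^N}{d-1},\qquad\langle X^2\rangle=1-\Big\langle\Big(\frac{S+S^\dagger}2\Big)^2\Big\rangle\le1-c_d^{2N}.$$

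The lower bound in Eq. (18) follows from (Q3). ∎
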